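\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\rc}{\mathcal{RP}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\xx}{\mathbf{x}}
\DeclareMathOperator{\start}{start}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\mitosis}{mitosis}

\begin{document}

\title{Reversing mitosis for reduced pipe dreams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
The mitosis theorem of Knutson and Miller says that if $ws_i$ is shorter
than~$w$, then each reduced pipe dream for $ws_i$ is an offspring of
exactly one reduced pipe dream for~$w$.  This note proves the theorem by
writing down the parent: exchange rows $i$ and $i+1$ west of the first
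elbow in row~$i+1$, and put a cross above that elbow.  The proof uses no
chute moves, introns, or Schubert polynomials.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Knutson and Miller \cite[Theorem~C]{KM} showed that their mitosis rule
generates the reduced pipe dreams \cite{FK,BB} for any permutation, each
exactly once, from a single staircase of crosses.  Their argument belongs
to a long study of determinantal ideals, and Miller
\cite[Theorem~15]{Mil} replaced it with a combinatorial one.  His proof
is still indirect.  It uses chute moves to check that all offspring lie
in the right set, and then shows that none is missing by comparing
cardinalities.  The comparison requires a decomposition of two rows into
`introns', an involution assembled from these, a divided difference
calculation, and the Billey--Jockusch--Stanley (BJS) formula for Schubert
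polynomials \cite{BJS,FS}.  The aim here is to prove the theorem
(Theorem~\ref{thm:mitosis}) with none of these tools, by running mitosis
backward.

The proof has two ingredients, both established below.  One is the
standard fact that a pipe dream has at least as many crosses as its
permutation has inversions (Lemma~\ref{lemma:count}).  The other is that
an offspring arises by exchanging the initial segments of two rows and
changing one tile.  This move is its own inverse, and it multiplies the
permutation by~$s_i$ whether or not the pipe dream is reduced
(Lemma~\ref{lemma:recomb}).

The closest earlier argument is the one in~\cite{Mil}, where Lemmas~5
and~9 and Proposition~10 together give the case of
Lemma~\ref{lemma:recomb} that leads from a reduced parent to its
offspring.  The underlying picture, in which a straight pipe slides past
a row of tiles, is familiar from the braid moves of~\cite{FK} and the
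chute moves of~\cite{BB}.  What this note adds is the use of the same
move to construct the parent.  The survey \cite{BGP} has a recent account
of the theorem.  Tyurin \cite{Tyu} adapted Miller's method to
Grothendieck polynomials, and versions of mitosis have been developed for
Demazure crystals~\cite{Fuj}, for faces of polytopes~\cite{Kir}, and in
type~$C$~\cite{FN}.

Sections~\ref{sec:pipe} and~\ref{sec:alg} recall pipe dreams and mitosis
in the notation of~\cite{Mil}.  Section~\ref{sec:recomb} introduces the
move, and Section~\ref{sec:thm} proves the theorem.
Section~\ref{sec:schub} is a supplement on which the proof does not
depend: it recovers the BJS formula as a consequence of mitosis, and with
it the recursion for Schubert coefficients.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Pipe dreams}
\label{sec:pipe}

Regard $w \in S_n$ as a permutation of $\ZZ_{>0}$ fixing every $m > n$.
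Write $\length(w)$ for its number of inversions, $s_i$ for the
transposition of $i$ and $i+1$, and $w_0 = n \ldots 21$.  Boxes $(i,j)$
in the grid $\ZZ_{>0} \times \ZZ_{>0}$ are indexed like matrix entries.

\begin{defn}
A \textbf{pipe dream} is a finite set $D$ of boxes.  Each box in $D$
carries a \textbf{cross}~$+$, which joins its west edge to its east edge
and its south edge to its north edge.  Every other box carries an
\textbf{elbow}~$\cdot\,$, which joins west to north and south to east.
Pipe~$m$ enters the grid at the west end of row~$m$, travels north and
east, and leaves at the top of some column~$w(m)$.  We call $w$ the
\textbf{permutation} of~$D$.  If no two pipes cross more than once, then
$D$ is \textbf{reduced}.  The reduced pipe dreams with permutation~$w$
form the set~$\rc(w)$.
\end{defn}

When pipe $m$ meets only elbows, as it does for all large~$m$, it zigzags
through all of the boxes with $i+j \in \{m,m+1\}$ and leaves from
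column~$m$.

\begin{lemma} \label{lemma:count}
If a pipe dream $D$ has permutation $w$, then $|D| \geq \length(w)$, with
equality if and only if $D$ is reduced.
\end{lemma}
\begin{proof}
Pipes $a < b$ cross an odd number of times if $w(a) > w(b)$, and an even
number of times otherwise.  Sum over all pairs of pipes.
\end{proof}

\begin{example} \label{ex:staircase}
Let $D_0 = \{(i,j) \mid i+j \leq n\}$.  Each pipe $m \leq n$ runs east to
column $n+1-m$ and then north, so $D_0$ has permutation~$w_0$.  In any
reduced pipe dream $D$ for a permutation in~$S_n$, the pipes $m > n$
belong to no inversion and hence meet only elbows, so $D \subseteq D_0$.
As $|D_0| = \length(w_0)$, it follows that $\rc(w_0) = \{D_0\}$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Mitosis algorithm}
\label{sec:alg}

For a pipe dream $D$ and a row index $i$, set
\begin{align*}
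  \start_i(D) &= \min\{j \mid (i,j) \notin D\},\\
  \JJ_i(D)    &= \{p < \start_i(D) \mid (i+1,p) \notin D\}.
\end{align*}

\begin{defn}[\cite{KM}] \label{defn:mitosis}
For $p \in \JJ_i(D)$, the \textbf{offspring} $D_p$ results from $D$ by
removing the cross at $(i,p)$ and lowering the cross at $(i,j)$ to
$(i+1,j)$ for every $j \in \JJ_i(D)$ with $j < p$.  Put
\[
  \mitosis_i(D) = \{D_p \mid p \in \JJ_i(D)\},
\]
and extend $\mitosis_i$ to sets of pipe dreams by taking unions.
\end{defn}

\begin{example} \label{ex:mitosis}
Let $i = 1$, and take the pipe dream
\[
  D \ =\ \begin{array}{|c|c|c|c|}\hline
    +&+&+&+\\\hline \cdot&+&\cdot&\cdot\\\hline\end{array}
  \ \in\ \rc(51324),
\]
in which all tiles not shown are elbows.  Then $\JJ_1(D) = \{1,3,4\}$,
and
\[
  D_1 = \begin{array}{|c|c|c|c|}\hline
    \cdot&+&+&+\\\hline \cdot&+&\cdot&\cdot\\\hline\end{array}\,,
  \qquad
  D_3 = \begin{array}{|c|c|c|c|}\hline
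    \cdot&+&\cdot&+\\\hline +&+&\cdot&\cdot\\\hline\end{array}\,,
  \qquad
  D_4 = \begin{array}{|c|c|c|c|}\hline
    \cdot&+&\cdot&\cdot\\\hline +&+&+&\cdot\\\hline\end{array}\,.
\]
In each $D_p$, the first elbow of the lower row marks column~$p$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Recombination}
\label{sec:recomb}

Fix $i$, and call a (possibly empty) segment of a row \textbf{solid} if
it has no elbows.

\begin{defn} \label{defn:recomb}
Suppose that $D$ has an elbow at $(i+1,p)$, and that at least one of rows
$i$ and $i+1$ is solid in columns $1,\ldots,p-1$.  The
\textbf{recombination} $\rho_p(D)$ is obtained by exchanging rows $i$ and
$i+1$ in those columns, and replacing the tile $t$ at $(i,p)$ with the
opposite tile~$\bar t$:
\[
\begin{array}{r|c|c|c|c|}\cline{2-5}
  \scriptstyle i   & +   & \cdots & +       & t     \\\cline{2-5}
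  \scriptstyle i+1 & a_1 & \cdots & a_{p-1} & \cdot \\\cline{2-5}
\end{array}
\quad\overset{\textstyle\rho_p}{\longleftrightarrow}\quad
\begin{array}{|c|c|c|c|}\hline
  a_1 & \cdots & a_{p-1} & \bar t \\\hline
  +   & \cdots & +       & \cdot  \\\hline
\end{array}
\]
Here each of $a_1,\ldots,a_{p-1},t$ may be a cross or an elbow.
\end{defn}

By construction, $\rho_p(\rho_p(D)) = D$ and $|\rho_p(D)| = |D| \pm 1$.
Exchanging a solid segment with the segment beneath it just lowers those
crosses that sit above elbows.  Hence
\begin{equation} \label{eq:offspring}
  D_p = \rho_p(D) \qquad\text{for all } p \in \JJ_i(D).
\end{equation}

\begin{lemma} \label{lemma:recomb}
Let $D$ be any pipe dream for which $\rho_p(D)$ is defined.  If $D$ has
permutation~$w$, then $\rho_p(D)$ has permutation~$ws_i$.
\end{lemma}
\begin{proof}
Let $B$ be the block formed by rows $i$ and $i+1$ in columns
$1,\ldots,p-1$.  A solid row of $B$ carries one pipe straight from west
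to east, and lets the other pipes through without changing their columns.
So whichever row is on top, the connections made by $B$ are those made by
its other row alone, plus one straight pipe.  Exchanging the rows thus
has the same effect as switching the two pipes that enter $B$ from the
west and also switching the two that leave $B$ to the east.  (For $p = 1$
both operations do nothing.)

The two pipes leaving $B$ to the east are the two that enter box $(i,p)$,
the lower one by way of the elbow at $(i+1,p)$.  Changing the tile at
$(i,p)$ switches them again.  Only the switch on the west survives, so
pipes $i$ and $i+1$ trade exits and all other pipes keep theirs.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Mitosis theorem}
\label{sec:thm}

\begin{thm}[\cite{KM,Mil}] \label{thm:mitosis}
Let $w \in S_n$.  Whenever $\length(ws_i) < \length(w)$, there is a
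disjoint union
\[
  \rc(ws_i) \ =\ \bigsqcup_{D \in \rc(w)} \mitosis_i(D).
\]
Consequently, $\rc(w) = \mitosis_{i_k} \cdots \mitosis_{i_1}(D_0)$ for
every reduced expression $w_0w = s_{i_1} \cdots s_{i_k}$.
\end{thm}
\begin{proof}
Let $D \in \rc(w)$ and $p \in \JJ_i(D)$.  By~\eqref{eq:offspring} and
Lemma~\ref{lemma:recomb}, the offspring $E = D_p$ has permutation~$ws_i$.
It has $\length(w) - 1 = \length(ws_i)$ crosses, so $E \in \rc(ws_i)$ by
Lemma~\ref{lemma:count}.  Moreover, $E$ determines both $p =
\start_{i+1}(E)$ and $D = \rho_p(E)$, so the union is disjoint.

Conversely, given any $E \in \rc(ws_i)$, put $p = \start_{i+1}(E)$.  Then
$D = \rho_p(E)$ is defined, and it has permutation $w$ by
Lemma~\ref{lemma:recomb}.  Lemma~\ref{lemma:count} gives $|D| \geq
\length(w) = |E| + 1$.  The recombination must therefore have
\emph{added} a cross at $(i,p)$, so equality holds and $D \in \rc(w)$.
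Row~$i$ of $D$ is now solid through column~$p$, and $(i+1,p)$ is still an
elbow.  Hence $p \in \JJ_i(D)$ and $D_p = \rho_p(D) = E$.

For the last assertion, $w_0 s_{i_1} \cdots s_{i_r}$ has length
$\binom n2 - r$ for $0 \leq r \leq k$, and it equals $w$ when $r = k$.
Apply the first assertion $k$ times, beginning with $\rc(w_0) = \{D_0\}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Schubert polynomials}
\label{sec:schub}

Let $s_i$ act on polynomials by exchanging $x_i$ and $x_{i+1}$, and set
$\partial_i f = (f - s_if)/(x_i - x_{i+1})$.  The \textbf{Schubert
polynomials} \cite{LS} are determined by $\Sch_{w_0} = \prod_{i=1}^n
x_i^{n-i}$ together with $\Sch_{ws_i} = \partial_i \Sch_w$ for
$\length(ws_i) < \length(w)$.  Give each pipe dream the weight $\xx^D =
\prod_{(i,j) \in D} x_i$.

The first equality below is the BJS formula \cite{BJS,FS} (see \cite{NST}
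for another short proof), and the second is \cite[Corollary~16]{Mil}.
Since Theorem~\ref{thm:mitosis} was proved without the first, it can be
used to derive both.  The weight calculation is taken from~\cite{Mil},
but the symmetry supplied there by intron mutation comes here from
induction on~$n$.

\begin{cor} \label{cor:schub}
If $w \in S_n$ and $w_0w = s_{i_1} \cdots s_{i_k}$ is a reduced
expression, then
\[
  \Sch_w \ =\ \sum_{D \in \rc(w)} \xx^D
  \ =\ \sum_{D \in \mitosis_{i_k} \cdots \mitosis_{i_1}(D_0)} \xx^D.
\]
\end{cor}
\begin{proof}
The two sums agree by Theorem~\ref{thm:mitosis}.  Call the first one
$P_w$; it does not depend on~$n$.  As $P_{w_0} = \Sch_{w_0}$, it is
enough to show that $P_{ws_i} = \partial_i P_w$ whenever $w \in S_n$ and
$\length(ws_i) < \length(w)$.  Use induction on~$n$, the case $n = 1$
being vacuous.  If $u \in S_{n-1}$ fixes~$1$, then either $u$ is the
identity and $P_u = 1$, or $P_u = \partial_1 P_{us_1}$ by induction.  In
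both cases $P_u$ is symmetric in $x_1$ and~$x_2$.

The \textbf{tail} of $D \in \rc(w)$ is the part of rows $i$ and $i+1$ in
columns $\geq c$, where $c = \start_i(D)$.  Translate it so that $(i,c)$
lands on $(1,1)$, and fill the other rows with elbows.  The result is a
reduced pipe dream whose permutation $u$ records how the tail connects
its west and south edges to its north edge.  The elbow at $(i,c)$ gives
$u(1) = 1$.  Also $(i,c) \neq (1,1)$, because $w(i) > w(i+1) \geq 1$.
Since $D \subseteq D_0$, the translated crosses $(a,b)$ thus satisfy
$a + b \leq n-1$, so $u \in S_{n-1}$.

Partition $\rc(w)$ into classes according to $c$, $u$, and the tiles
outside the tail.  In each class, every element of $\rc(u)$ contained in
the top two rows occurs exactly once as a tail.  Indeed, substituting it
for the tail of $D$ preserves the permutation and the number of crosses,
and it preserves $c$ because $u(1) = 1$ forces an elbow in the corner.
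The number $J = |\JJ_i(D)|$ is constant on the class, and the total
weight of the class is $x_i^J f$, where
\[
  f \ =\ (x_ix_{i+1})^{c-1-J} \cdot P_u(x_i,x_{i+1},0,0,\ldots) \cdot M
\]
and $M$ is the weight of the other rows.  Note that $f$ is symmetric in
$x_i$ and~$x_{i+1}$.  If $p$ is the $d^{\rm th}$ smallest element of
$\JJ_i(D)$, then $D_p$ has weight $x_i^{-d}x_{i+1}^{d-1}\xx^D$.  So the
offspring of the class have total weight
\[
  \sum_{d=1}^J x_i^{J-d}x_{i+1}^{d-1} f \ =\ \partial_i(x_i^J f).
\]
Summing over classes and applying Theorem~\ref{thm:mitosis} yields
$P_{ws_i} = \partial_i P_w$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
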